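\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\USC}{\mathrm{USC}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{The elliptic inequalities that detect the completeness of a Finsler manifold}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Ara\'ujo, Mari and Pessoa proved that the forward completeness of a Finsler manifold is equivalent to the maximum principle at infinity for $\Delta_\infty^N u\ge g(u)$, and for eikonal inequalities. We determine all rotation invariant, degenerate elliptic inequalities of second order with this property. No further structure is assumed, and for proper inequalities the criterion is explicit. In particular, $\Delta_\infty^N u\ge0$ is the only homogeneous, scale invariant one. We also find the exact growth allowed to subsolutions of $\Delta_\infty^N u\ge f(u,F(\nabla u))$, which is the same on all noncompact, forward complete manifolds. Lastly, we show that entire solutions of $\Delta_\infty^N u=g(u)$ suffice to detect forward completeness, unless $g\equiv0$.
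\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the maximum principle at infinity for the normalized $\infty$-Laplacian
\[
\Delta_\infty^N u=\Hess u\left(\frac{\nabla u}{F(\nabla u)},\frac{\nabla u}{F(\nabla u)}\right)
\]
of a Finsler manifold $(M,F)$, and for more general degenerate elliptic operators. Throughout, $M$ is connected, without boundary and of dimension $m\ge2$. We write $\varrho^+=\di(o,\cdot)$ for the forward distance from an origin $o$, and $\R^+=(0,\infty)$.

On $\R^m$, an $\infty$-subharmonic function that is bounded from above is constant \cite{CEG}. Mari and Pessoa \cite{MP,MP2} showed that this property characterizes complete Riemannian manifolds, following a capacity criterion of Pigola and Setti \cite{PS}. Ara\'ujo, Mari and Pessoa \cite[Theorem 1.1]{AMP} then proved that $(M,F)$ is forward complete if and only if the maximum principle at infinity holds for any one of the inequalities
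\begin{equation}\label{known}
\Delta_\infty^N u\ge g(u),\qquad F(\nabla u)\ge G(u),
\end{equation}
where $g,G$ are continuous, $g(0)=0$, $g\ge0$ on $\R^+$ and $G>0$. Their theorem admits unbounded subsolutions in two cases. If $g\equiv0$, it suffices that $u_+=o(\varrho^+)$. If $g(u)=\lambda u_+^\theta$ with $\lambda>0$ and $0<\theta<1$, an argument modelled on \cite{ALT} allows
\begin{equation}\label{tau}
\limsup_{\varrho^+\to\infty}\frac{u_+}{(\varrho^+)^\beta}<\tau,\qquad\text{where}\quad \beta=\frac{2}{1-\theta},\quad \tau^{1-\theta}=\frac{\lambda(1-\theta)^2}{2(1+\theta)}.
\end{equation}
Other lower order terms have been studied in Euclidean space \cite{BV,KHV,MoP}, and $\infty$-harmonic functions of linear growth on manifolds in \cite{AMMP}.

The inequalities \eqref{known} are exceptional. For the Laplacian, the corresponding principles describe parabolicity and stochastic completeness, which neither imply completeness nor follow from it \cite{Gr}. This raises three questions. Which inequalities detect completeness? What is the largest growth that can be allowed? Can subsolutions be replaced by entire solutions? We answer the first in general, and the other two for the $\infty$-Laplacian.

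We use the language of Harvey and Lawson \cite{HL1}. A \emph{universal subequation} is a relatively closed set $\EE\subset\R^+\times(\R^m\setminus\{0\})\times\mathrm{Sym}_m$ such that
\[
(r,\xi,A)\in\EE\quad\Longrightarrow\quad(r,O\xi,OAO^T+P)\in\EE\qquad\forall\,O\in O(m),\ P\ge0.
\]
It is \emph{proper} if $(r,\xi,A)\in\EE$ implies $(s,\xi,A)\in\EE$ for $0<s<r$. Rotation invariance is what makes $\EE$ meaningful on every manifold. If $\di_x\phi\ne0$, we let $J_x\phi$ be the triple $(\phi,\nabla\phi,\Hess\phi)$ at $x$, written in a frame that is orthonormal for the fundamental tensor in the direction $\nabla\phi(x)$. An upper semicontinuous function $u$ is a \emph{subsolution} if $J_x\phi\in\EE$ whenever $u(x)>0$, $\phi\in C^2$ touches $u$ from above at $x$, and $\di_x\phi\neq0$. The maximum principle at infinity, or Ahlfors property, reads
\begin{equation}\label{A}\tag{$\mathscr A$}
\begin{array}{l}
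\text{for every open $\Omega\subset M$ with $\partial\Omega\ne\emptyset$, and every $u\in\USC(\overline\Omega)$}\\[0.1cm]
\text{that is a subsolution on $\Omega$ with $0<\sup_\Omega u<\infty$,}\quad \sup_\Omega u\le\sup_{\partial\Omega}u.
\end{array}
\end{equation}

For $\kappa\in\R$ and $r,p>0$, define the \emph{characteristic functions}
\[
f_\kappa(r,p)=\inf\Big\{a\in\R:\ \big(r,\,pe_1,\,\diag(a,\kappa p,\dots,\kappa p)\big)\in\EE\Big\}\in[-\infty,+\infty].
\]
They are non-increasing in $\kappa$, and we set $f_{-\infty}=\sup_\kappa f_\kappa$. A \emph{profile} is a positive, non-decreasing, right-continuous function $\eta$ on an open interval. It \emph{solves} $\eta''\ge f(t,\eta,\eta')$ if $\varphi''(t)\ge f(t,\eta(t),\varphi'(t))$ whenever $\varphi\in C^2$ touches $\eta$ from above at $t$ and $\varphi'(t)>0$. Our main result is the following.

\begin{theorem}\label{main}
For a universal subequation $\EE$, the following properties are equivalent.
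\begin{itemize}
\item[1)] $\EE$ \emph{detects completeness}: an $m$-dimensional Finsler manifold satisfies \eqref{A} if and only if it is forward complete.
\item[2)] The same equivalence holds among rotationally symmetric Riemannian metrics on balls of $\R^m$, of finite or infinite radius.
\item[3)] Both of the following hold:
\begin{itemize}
\item[\rm(I)] for every $K\in C(\R)$, each bounded profile solving $\eta''\ge f_{K(t)}(\eta,\eta')$ on $\R$ is constant;
\item[\rm(II)] some non-constant profile solves $\eta''\ge f_{-\infty}(\eta,\eta')$ on some interval.
\end{itemize}
\end{itemize}
If $\EE$ is proper, they are also equivalent to:
\begin{itemize}
\item[4)] Both of the following hold:
\begin{itemize}
\item[\rm(I$'$)] for all $r,b>0$,
\[
\lim_{\eps\to0^+}\ \lim_{\kappa\to+\infty}\int_\eps^b\frac{p\,\di p}{[f_\kappa(r,p)]_-}=+\infty;
\]
\item[\rm(II$'$)] for some $r>0$, either $f_{-\infty}(r,p)\le0$ for some $p>0$, or the set $\{p:f_{-\infty}(r,p)<+\infty\}$ has positive measure.
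\end{itemize}
\end{itemize}
\end{theorem}

Here $[a]_-=\max\{-a,0\}$, $1/0=\infty$ and $1/\infty=0$. Both limits exist by monotonicity. A first consequence singles out the $\infty$-Laplacian.

\begin{corollary}\label{rigid}
Suppose that $\EE$ does not depend on $r$ and is invariant under $(\xi,A)\mapsto(\lambda\xi,\lambda A)$ for all $\lambda>0$. Then $\EE$ detects completeness if and only if, for some $C\ge0$,
\[
\big\{\Delta_\infty^N u\ge C\,F(\nabla u)\big\}\ \subset\ \EE\ \subset\ \big\{\Delta_\infty^N u\ge0\big\}
\]
as sets of jets. If $\EE$ is also invariant under the dilations $(\xi,A)\mapsto(\lambda\xi,\lambda^2A)$, this happens only for $\EE=\{\Delta_\infty^N u\ge0\}$.
\end{corollary}

\begin{remark}[\textbf{The known cases}]\label{remknown}
For the first inequality in \eqref{known}, $f_\kappa=g(r)$. Its profiles are convex, which gives (I), and Peano's theorem gives (II). For the second, $f_\kappa$ is $-\infty$ where $p\ge G(r)$ and $+\infty$ elsewhere. Then (I) follows by maximizing $\eta(t)-pt$ on a half-line for small $p$, and a steep affine function gives (II). This recovers items 4) and 8) of \cite[Theorem 1.1]{AMP}.
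\end{remark}

\begin{remark}[\textbf{New examples}]
Let $f$ be continuous, of any sign, and non-decreasing in $r$. Then $\Delta_\infty^N u\ge f(u,F(\nabla u))$ detects completeness if and only if
\[
\int_0^b\frac{p\,\di p}{[f(r,p)]_-}=\infty\qquad\forall\,r,b>0.
\]
So $f=-p^2|\log p|$ does, while $f=-p^2|\log p|^{1+\delta}$ with $\delta>0$ does not. Second derivatives orthogonal to the gradient may also occur. In Riemannian notation, the inequality
\[
\Delta_\infty^N u+\big|\sin(1/|\nabla u|)\big|^\alpha\big(\Delta u-\Delta_\infty^N u\big)\ge0,\qquad\alpha>0,
\]
has $f_\kappa=-(m-1)\kappa p|\sin(1/p)|^\alpha$. It detects completeness exactly when $\alpha\ge1$.
\end{remark}

\begin{remark}[\textbf{Critical points}]\label{remcrit}
As in \cite{JLM}, we ignore test functions with $\di_x\phi=0$, for which the fundamental tensor is undefined. In \cite{AMP,MP} a condition is imposed on them as well. Any such condition can be added without affecting Theorem \ref{main} for proper $\EE$, Remark \ref{remknown}, or $1)\Leftrightarrow3)$ in Theorem \ref{growth} below. See Remark \ref{remreg}.
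\end{remark}

We turn to the second question. Let $h:\R^+\to\R$ be any function that tends to $+\infty$ at infinity. We call $(\mathscr A_h)$ the property obtained from \eqref{A} by replacing $\sup_\Omega u<\infty$ with
\begin{equation}\label{hgrowth}
u\le h(t)\quad\text{on }\Omega\cap\{\varrho^+\le t\},\quad\text{for all large }t.
\end{equation}
Given $g,\ell\in C(\R^+)$ with $g\ge0$ and $\ell>0$, and an integer $k\ge1$, define for $s\ge k$
\[
P_k(s)=\sup\left\{P\ge\frac1k:\ \int_{1/k}^P\frac{p\,\di p}{\ell(p)}\le\int_k^sg\right\},\qquad \Phi_k(s)=\int_k^s\frac{\di r}{P_k(r)}.
\]

\begin{theorem}\label{growth}
Let $(M,F)$ be noncompact, let $f\in C(\R^+\times\R^+)$, and let $\EE$ be the inequality $\Delta_\infty^N u\ge f(u,F(\nabla u))$. The following properties are equivalent.
\begin{itemize}
\item[1)] $(\mathscr A_h)$ holds on $M$.
\item[2)] $M$ is forward complete, and no non-constant profile solving $\eta''\ge f(\eta,\eta')$ on $\R$ satisfies $\eta\le h$ near $+\infty$.
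\end{itemize}
If $f(r,p)=g(r)\ell(p)$ with $g,\ell$ as above, they are also equivalent to:
\begin{itemize}
\item[3)] $M$ is forward complete, and
\begin{equation}\label{sharp}
\limsup_{t\to\infty}\big[t-\Phi_k(h(t))\big]=+\infty\qquad\text{for every }k.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}[\textbf{Power nonlinearities}]
Let $\ell\equiv1$. For $g(s)=\lambda s^\theta$ with $\theta\ge0$, we have $1/P_k(s)=\sqrt{(1+\theta)/(2\lambda)}\,s^{-(1+\theta)/2}+O(s^{-3/2})$. For $g\equiv0$, we have $P_k\equiv1/k$. Hence \eqref{sharp} becomes
\[
\begin{array}{ll}
\liminf_{t\to\infty}h(t)/t=0&\text{if }g\equiv0,\\[0.1cm]
\liminf_{t\to\infty}\big(h(t)-\tau t^\beta\big)/t^{\beta-1}=-\infty\quad&\text{if }0\le\theta<1,\\[0.1cm]
\liminf_{t\to\infty}e^{-\sqrt\lambda\,t}h(t)=0&\text{if }\theta=1,
\end{array}
\]
and it is no restriction if $\theta>1$. The second line reaches the critical constant excluded by \eqref{tau} and identifies the next term. Each condition is necessary on \emph{every} noncompact manifold. The unnormalized operator corresponds to $\ell(p)=p^{-2}$.
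\end{remark}

The last result answers the third question. Here, solutions are viscosity solutions in the ordinary sense of \cite{AMP}, recalled in Section \ref{secvisc}.

\begin{theorem}\label{solutions}
Let $g\in C([0,\infty))$ satisfy $g(0)=0$ and $g\ge0$. If $g\not\equiv0$, then $(M,F)$ is forward complete if and only if every bounded, non-negative solution of $\Delta_\infty^N u=g(u)$ on $M$ is constant. If $g\equiv0$, this equivalence fails for $\R^m\setminus\{0\}$.
\end{theorem}

Let us comment on the proofs. Characteristic functions, and the reduction to increasing radial subsolutions, are adapted from Harvey and Lawson's characterization of the strong maximum principle in $\R^m$ \cite{HL2}. We pass from $M$ to one variable by taking maxima on balls, as in \cite{CEG}, and by using Calabi's trick \cite{Ca} in the form given in \cite{AMP}. To go back, we compose profiles with a Busemann type function that exists on every noncompact manifold. This replaces the Ahlfors--Khas'minskii duality and the Lipschitz estimate of \cite{AMP}.

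Two steps are more delicate. One is the necessity of (II): for an arbitrary $\EE$ that satisfies (I) but not (II), we must construct an incomplete manifold on which \eqref{A} holds. The other is $\mathrm{(I)}\Leftrightarrow\mathrm{(I')}$, since $f_\kappa$ is only semicontinuous and may be infinite. There we use a Legendre transform, in the spirit of the Alexandrov--Bakelman--Pucci estimate.

Section \ref{secbasics} collects the geometric tools, and Section \ref{secvisc} the reduction to one variable. Section \ref{secode} makes (I) and (II) explicit. Theorem \ref{main} is proved in Section \ref{secmain}, and the other two theorems in Section \ref{secother}. The Appendix contains an existence lemma.

\section{Basics on Finsler manifolds}\label{secbasics}

We refer to \cite{BCS,Sh,WX} for the standard facts below. The norm $F$ is positively homogeneous and smooth off the zero section. For $v\ne0$, its fundamental tensor $\langle\cdot,\cdot\rangle_v$, the fibrewise Hessian of $F^2/2$ at $v$, is positive definite. Where $\di\phi\ne0$, the gradient is determined by $\di\phi=\langle\nabla\phi,\cdot\rangle_{\nabla\phi}$, and
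\begin{equation}\label{hess}
\Hess\phi=\big(\partial_i\partial_j\phi-\Gamma_{ij}^k(x,\nabla\phi)\,\partial_k\phi\big)\,\di x^i\otimes\di x^j,
\end{equation}
where $\Gamma^k_{ij}$ are the coefficients of the Chern connection. Both $\Gamma^k_{ij}(x,v)$ and $\langle\cdot,\cdot\rangle_v$ are positively $0$-homogeneous in $v$. Therefore, if $\di_x\phi=p\,\di_x\sigma\neq0$ with $p>0$, then
\begin{equation}\label{chain}
\Hess\phi=p\Hess\sigma+D^2(\phi-p\sigma)\qquad\text{at }x,
\end{equation}
where $D^2$ is the usual Hessian at a critical point.

We call a smooth, locally defined function $\sigma$ \emph{eikonal} if $F(\nabla\sigma)\equiv1$. Differentiating this identity gives $\Hess\sigma(\nabla\sigma,\cdot)=0$. So, at each point, $\Hess\sigma$ lies between two multiples of
\[
\Pi_\sigma=\langle\cdot,\cdot\rangle_{\nabla\sigma}-\di\sigma^2.
\]
We write $\phi\succ_xu$ (resp.\ $\phi\prec_xu$) if $\phi\ge u$ (resp.\ $\phi\le u$) near $x$, with equality at $x$.

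The distance $\di$ is continuous and satisfies the triangle inequality, but it need not be symmetric. We use the following consequence of the local properties of the exponential map \cite[Sections 5.3 and 6.3]{BCS}, \cite[Lemma 3.2.4]{Sh}.
\begin{itemize}
\item[(D)] Let $C\subset M$ be compact and let $\eps>0$ be small. The pairs $(y,z)$ with $\di(y,z)\le\eps$ and $\{y,z\}\cap C\neq\emptyset$ form a compact set. Near each such pair with $y\ne z$, the function $\di$ is smooth, and $\di(y,\cdot)$ and $-\di(\cdot,z)$ are eikonal.
\end{itemize}

A \emph{model} is a ball $\{|x|<R\}\subset\R^m$, $0<R\le\infty$, with a metric $\di t^2+\psi(t)^2g_{\mathbb S^{m-1}}$. Here $t=|x|$, and $\psi$ is smooth, positive on $(0,R)$ and equal to $t$ near $0$. A model is complete if and only if $R=\infty$. The distance $t$ from the pole satisfies $\Hess t=(\psi'/\psi)\Pi_t$. Every smooth function on $(0,R)$ that equals $1/t$ near $0$ is of the form $\psi'/\psi$.

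\subsection{Forward completeness and a Busemann type function}

Put $B_x(t)=\{\di(x,\cdot)\le t\}$, $S_x(t)=\{\di(x,\cdot)=t\}$ and
\[
R=\sup\{t:B_o(t)\text{ is compact}\}\in(0,\infty].
\]
By the Hopf--Rinow theorem \cite[Theorem 6.6.1]{BCS}, $M$ is forward complete if and only if $R=\infty$.

\begin{lemma}\label{busemann}
If $M$ is noncompact, there is $\rho\in C(M)$ such that:
\begin{itemize}
\item[i)] $\rho(o)=0$, $\rho<R$ on $M$, and $\max_{B_o(t)}\rho=t$ for $0\le t<R$;
\item[ii)] for each $x\in M$ there is an eikonal function $\sigma\prec_x\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Exhaust $M$ by relatively compact open sets $\Omega_j$. Put $\delta_j=\di(\cdot,M\setminus\Omega_j)$ and $\rho_j=\delta_j(o)-\delta_j$. Then $\rho_j(o)=0$ and $\rho_j(z)\le\rho_j(y)+\di(y,z)$ for all $y,z$. A subsequence converges locally uniformly to a function $\rho$ with the same two properties. Since $B_o(t)\subset\Omega_j$ for $t<\delta_j(o)$, we have $\delta_j(o)\le R$, and so $\rho\le R$.

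Suppose that $B_x(t)$ is compact. For large $j$ it lies in $\Omega_j$, so every curve from $x$ to $M\setminus\Omega_j$ meets $S_x(t)$. Thus $\delta_j(x)=t+\min_{S_x(t)}\delta_j$, and in the limit
\[
\max_{S_x(t)}\rho=\rho(x)+t.
\]
In particular $\rho$ has no maximum, and i) follows. For ii), take $t$ small and a maximum point $z\in S_x(t)$. Then $\sigma=\rho(z)-\di(\cdot,z)$ touches $\rho$ from below at $x$, and it is eikonal by (D).
\end{proof}

\section{Viscosity solutions}\label{secvisc}

The following notion is needed only for Theorem \ref{solutions} and Remark \ref{remsol}. For $\phi\in C^2$, let $\Delta_\infty^{N,\pm}\phi(x)=\Delta_\infty^N\phi(x)$ if $\di_x\phi\ne0$. Otherwise, let them be the maximum and the minimum of $D^2\phi(v,v)$ over $F(v)=1$. A continuous $u$ is an \emph{ordinary subsolution} of $\Delta_\infty^Nu=g(u)$ if $\Delta_\infty^{N,+}\phi(x)\ge g(u(x))$ whenever $\phi\succ_xu$. It is an \emph{ordinary supersolution} if $\Delta_\infty^{N,-}\phi(x)\le g(u(x))$ whenever $\phi\prec_xu$, and a \emph{solution} if it is both.

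We now fix a universal subequation $\EE$. By closedness and positivity, for $a\in\R$ we have
\begin{equation}\label{char}
a\ge f_\kappa(r,p)\quad\Longleftrightarrow\quad\big(r,pe_1,\diag(a,\kappa p,\dots,\kappa p)\big)\in\EE.
\end{equation}
Hence $f_\kappa(r,p)$ is lower semicontinuous in $(\kappa,r,p)$, and $f_{-\infty}$ is lower semicontinuous too. If $\EE$ is proper, these functions are non-decreasing in $r$. For a continuous function $K$, or for $K\equiv-\infty$, we consider
\begin{equation}\label{EK}\tag{$E_K$}
\eta''\ge f_{K(t)}(\eta,\eta').
\end{equation}
A profile solving $(E_K)$ also solves $(E_{K'})$ whenever $K\le K'$. We call a profile \emph{regular} if its right derivative exists and is positive everywhere.

\begin{lemma}\label{liouville}
Property \eqref{A} holds if and only if every subsolution on $M$ with $0<\sup_Mu<\infty$ is constant. The same is true for $(\mathscr A_h)$, with \eqref{hgrowth} in place of $\sup_Mu<\infty$.
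\end{lemma}

\begin{proof}
If $u(x)<\sup_Mu$ at some $x$, the principle fails on $M\setminus\{x\}$. Conversely, suppose that it fails for $u$ on $\Omega$, and pick $c>0$ with $\sup_{\partial\Omega}u<c<\sup_\Omega u$. Extend $\max\{u,c\}$ by $c$ outside $\Omega$. The result is upper semicontinuous and non-constant. It is a subsolution, because at its minimum points all test functions have zero differential.
\end{proof}

\begin{lemma}\label{profiles}
\begin{itemize}
\item[i)] Let a profile $\eta$ solve \eqref{EK} on $(a,b)$, and let $s\in(a,b)$. Then $\eta(\max\{t,s\})$ solves \eqref{EK} on $(-\infty,b)$, with $K(\max\{t,s\})$ in place of $K$.
\item[ii)] A profile solving $\eta''\ge f(\eta,\eta')$ with $f\ge0$ is convex. It satisfies the inequality pointwise a.e.\ on $\{\eta'>0\}$.
\item[iii)] Let $\eta_n$ be profiles on an interval, with values in a fixed compact subset of $\R^+$. A subsequence converges to a profile $\eta$ at all continuity points of $\eta$. If $\kappa\in\R$ and $\eta_n$ solves $(E_\kappa)$ for large $n$, then so does $\eta$.
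\end{itemize}
\end{lemma}

\begin{proof}
i) The points $t\le s$ are minimum points, so no test function there has positive slope.

ii) Suppose that $\eta$ exceeds its chord $L$ somewhere on $[s_1,s_2]$. By monotonicity, $L'>0$. For small $\eps>0$, the function $\varphi=L+\eps(t-s_1)(s_2-t)$ has positive slope on $[s_1,s_2]$, and $\eta-\varphi$ has an interior maximum. This contradicts $\varphi''<0$. The second assertion holds because a convex function has a second order Taylor expansion a.e.

iii) The first assertion is Helly's theorem. By monotonicity and right-continuity, $\limsup\eta_n(s_n)\le\eta(s)$ whenever $s_n\to s$. Let $\varphi\succ_t\eta$ with $\varphi'(t)>0$. After adding a quartic term, we may assume that the contact is strict. Let $s_n$ maximize $\eta_n-\varphi$ on a small closed interval around $t$. Evaluating at continuity points $s\downarrow t$ shows that these maxima have non-negative lower limit. It follows that $s_n\to t$ and $\eta_n(s_n)\to\eta(t)$. The lower semicontinuity of $f_\kappa$ concludes the proof.
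\end{proof}

\subsection{Calabi's trick and the reduction to one variable}

\begin{proposition}\label{project}
Let $u$ be a subsolution on $M$, and let $c>\max\{u(o),0\}$. Define
\[
\eta(t)=\max\Big\{c,\ \max_{B_o(t)}u\Big\}\quad\text{for }0\le t<R,\qquad\eta(t)=c\quad\text{for }t<0.
\]
Then $\eta$ is a profile, and it solves \eqref{EK} on $(-\infty,R)$ for some continuous $K$. On a model with pole $o$, it solves \eqref{EK} on $(0,R)$ with $K=\psi'/\psi$.
\end{proposition}

\begin{proof}
The balls are compact and $u$ is upper semicontinuous, so $\max_{B_o(t)}u$ is right-continuous. In particular, $\eta=c$ on $(-\infty,t_0]$ for some $t_0\in(0,R)$.

Fix $t_1\in(t_0,R)$, and take $\eps<t_0$ as in (D) for $C=\{t_0\le\varrho^+\le t_1\}$. For $x\in C$, every curve from $o$ to $x$ meets the compact set $\{\di(\cdot,x)=\eps\}$. A minimum point $y$ of $\varrho^+$ on this set therefore satisfies $\varrho^+(y)+\eps=\varrho^+(x)$. Thus $\sigma=\varrho^+(y)+\di(y,\cdot)$ is eikonal near $x$, and $\sigma\succ_x\varrho^+$. The pairs $(y,x)$ stay in a compact set near which $\di$ is smooth. Hence $\Hess\sigma\le\kappa\Pi_\sigma$ at $x$, with $\kappa$ independent of $x\in C$. Letting $t_1\uparrow R$, we obtain a continuous $K$ such that each $x$ with $t_0\le\varrho^+(x)<R$ has an eikonal barrier satisfying
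\begin{equation}\label{barrier}
\sigma\succ_x\varrho^+,\qquad\Hess\sigma\le K(\varrho^+(x))\,\Pi_\sigma\quad\text{at }x.
\end{equation}
On a model, take $\sigma=\varrho^+$ and $K=\psi'/\psi$.

Now let $\varphi\succ_t\eta$ with $\varphi'(t)>0$. Then $\eta(s)<\eta(t)$ for all $s<t$. So $t>t_0$, and $\eta(t)=u(x)$ for some $x\in S_o(t)$. With $\sigma$ as in \eqref{barrier}, near $x$ we have
\[
u\le\eta(\varrho^+)\le\eta(\sigma)\le\varphi(\sigma),
\]
with equality at $x$. Thus $J_x(\varphi\circ\sigma)\in\EE$. By \eqref{chain},
\[
\Hess(\varphi\circ\sigma)\le\varphi''(t)\,\di\sigma^2+K(t)\varphi'(t)\,\Pi_\sigma\qquad\text{at }x.
\]
Positivity and \eqref{char} give $\varphi''(t)\ge f_{K(t)}(\eta(t),\varphi'(t))$.
\end{proof}

\begin{proposition}\label{lift}
Let $v$ be continuous near $x$, and let $\sigma\prec_xv$ be eikonal with $\Hess\sigma\ge\kappa\Pi_\sigma$ at $x$. Let $\eta$ be a profile satisfying $(E_\kappa)$ at the point $t=v(x)$, and let $\phi\succ_x\eta\circ v$ be of class $C^2$. If $\di_x\phi\ne0$, then $J_x\phi\in\EE$. If $\eta$ is regular, then $\di_x\phi\neq0$.

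In particular, if $\eta$ solves $(E_{-\infty})$, $C\in\R$ and $\rho$ is as in Lemma \ref{busemann}, then $\eta(\rho+C)$ is a subsolution wherever it is defined.
\end{proposition}

\begin{proof}
By monotonicity, $\phi\succ_x\eta\circ\sigma$. Choose coordinates $(s,y)$ with $s=\sigma$ and $x=(t,0)$, so that $\phi(s,y)\ge\eta(s)$. Since $\phi(t,\cdot)$ has a minimum at $0$, we have $\di_x\phi=p\,\di_x\sigma$, and $Q=D^2(\phi-p\sigma)$ is non-negative on $\ker\di_x\sigma$. Moreover $p\ge0$, and $p>0$ if $\eta$ is regular.

Assume that $p>0$. Restricting $\phi$ to the lines $s\mapsto(s,(s-t)z)$, $z\in\R^{m-1}$, gives
\[
Q(V,V)\ge f_\kappa(\eta(t),p)\qquad\text{whenever }\di_x\sigma(V)=1.
\]
For $\eps>0$, the form $Q_\eps=Q+\eps\langle\cdot,\cdot\rangle_{\nabla\sigma}$ is positive definite on $\ker\di_x\sigma$. It therefore has a finite minimum $a$ on $\{\di_x\sigma=1\}$. We have $a\ge f_\kappa(\eta(t),p)$ and $Q_\eps\ge a\,\di\sigma^2$. By \eqref{chain},
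\[
\Hess\phi+\eps\langle\cdot,\cdot\rangle_{\nabla\sigma}\ge a\,\di\sigma^2+\kappa p\,\Pi_\sigma\qquad\text{at }x.
\]
Apply \eqref{char} and positivity, and let $\eps\to0$.
\end{proof}

\section{The one-dimensional conditions}\label{secode}

In this section $\EE$ is proper.

\begin{proposition}\label{propI}
Conditions {\rm(I)} and {\rm(I$'$)} are equivalent. If they fail, a bounded regular profile solves \eqref{EK} on a half-line $(t_0,\infty)$, for some continuous $K$.
\end{proposition}

\begin{proof}
Suppose that (I) fails for $\eta$ and $K$. After a translation, $r=\eta(0)$ satisfies $\omega=\sup\eta-r>0$. The function
\[
\Lambda(p)=\max_{t\ge0}\big(\eta(t)-pt\big),\qquad p>0,
\]
is convex and non-increasing. Choose $b>0$ with $\Lambda(b)>r$. For $p\le b$, every maximum point $t_p$ lies in $(0,\omega/p]$.

Let $p<b$ be a point where $\Lambda$ is twice differentiable. Since $\Lambda(q)\ge\eta(t_p)-qt_p$ with equality at $q=p$, we have $\Lambda'(p)=-t_p$. Fix $w>\Lambda''(p)$. For $t$ near $t_p$ and $q=p-(t-t_p)/w$,
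\begin{align*}
\eta(t)\le\Lambda(q)+qt&\le\Lambda(p)-t_p(q-p)+\frac w2(q-p)^2+qt\\
&=\eta(t_p)+p(t-t_p)-\frac{(t-t_p)^2}{2w}.
\end{align*}
The right-hand side is a test function at $t_p$. Let $\eps\in(0,b)$ and $\kappa\ge\max_{[0,\omega/\eps]}K$. If $p>\eps$, properness gives $-1/w\ge f_\kappa(r,p)$. Hence
\[
\frac1{[f_\kappa(r,p)]_-}\le\Lambda''(p)\qquad\text{for a.e. }p\in(\eps,b).
\]
The function $p\Lambda'(p)-\Lambda(p)$ is non-decreasing, with derivative $p\Lambda''(p)$ a.e. It equals $-\eta(t_p)$ a.e., so its oscillation is at most $\omega$. Therefore
\[
\int_\eps^b\frac{p\,\di p}{[f_\kappa(r,p)]_-}\le\omega,
\]
and (I$'$) fails.

Conversely, suppose that the limit in (I$'$) is finite for some $r,b$. On each interval $[2^{-j-1}b,2^{-j}b]$, choose $\kappa_j$ so large that the integral over that interval is within $2^{-j}$ of its limit. Take a continuous function $\kappa$ on $(0,b]$ that is at least $\kappa_j$ on the $j$-th interval. Then $f(p)=f_{\kappa(p)}(r,p)$ is lower semicontinuous, and $\int_0^bp\,\di p/[f]_-<\infty$. It follows that $f<0$ a.e., hence $f\le0$ everywhere. Set
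\[
w(p)=\frac1{[f(p)]_-}+\frac1p,\qquad T(p)=\int_p^bw,\qquad\eta(t)=r-\int_t^\infty T^{-1}(s)\,\di s.
\]
The function $w$ is positive and lower semicontinuous, and $T:(0,b]\to[0,\infty)$ is a decreasing homeomorphism. Also, $\int_0^\infty T^{-1}=\int_0^bpw\,\di p<\infty$. So $\eta$ is a regular $C^1$ profile on some half-line $(t_0,\infty)$, and $\eta<r$.

Let $\varphi\succ_t\eta$ and $p=\eta'(t)=\varphi'(t)$. If $0<w_0<w(p)$, then $w>w_0$ near $p$, so $\eta'=T^{-1}$ is $1/w_0$-Lipschitz near $t$. Hence $\varphi''(t)\ge-1/w_0$. Letting $w_0\uparrow w(p)$, we get
\[
\varphi''(t)\ge-[f(p)]_-=f(p)\ge f_{\kappa(p)}(\eta(t),p).
\]
Thus $\eta$ solves \eqref{EK} with $K=\kappa\circ\eta'$. By Lemma \ref{profiles} i), condition (I) fails.
\end{proof}

\begin{proposition}\label{propII}
Conditions {\rm(II)} and {\rm(II$'$)} are equivalent. If they hold, a regular profile solves $(E_{-\infty})$ on some interval.
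\end{proposition}

\begin{proof}
Assume (II$'$). If $f_{-\infty}(r,p)\le0$, take $\eta(t)=r/2+pt$ for small $|t|$. Otherwise, there are $N>0$ and a compact set $E\subset\R^+$ of positive measure on which $f_{-\infty}(r,\cdot)\le N$. For $0<t<|E|/N$, put
\[
q(t)=\min\big\{p:|E\cap[0,p]|\ge Nt\big\},\qquad\eta(t)=\frac r2+\int_0^tq.
\]
Then $q(t)\in E$, and $q(t)-Nt$ is non-decreasing. So $\eta$ is regular and $\eta-Nt^2/2$ is convex. If $\varphi\succ_t\eta$, it follows that $\varphi'(t)=q(t)\in E$ and $\varphi''(t)\ge N$. By properness, $\eta$ solves $(E_{-\infty})$ on the interval where $\eta<r$.

Assume (II). After shrinking the interval, the non-constant profile satisfies $\eta\ge r$ for some $r>0$, so it solves $\eta''\ge f_{-\infty}(r,\eta')$. Suppose that $f_{-\infty}(r,\cdot)>0$ everywhere, and let $E=\{f_{-\infty}(r,\cdot)<\infty\}$. By Lemma \ref{profiles} ii), $\eta$ is convex, and there is an interval $I$ on which $\eta'\in E$ and $\eta''>0$ a.e. Since $\eta'$ is monotone, the integral of $\eta''$ over the preimage of an interval under $\eta'$ is at most the length of that interval. Hence $0<\int_I\eta''\le|U|$ for every open set $U\supset E$, and so $|E|>0$.
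\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Implication $1)\Rightarrow2)$ is obvious, and $3)\Leftrightarrow4)$ was proved in Section \ref{secode}.

\medskip
\noindent$\mathbf{3)\Rightarrow1)}$.\\
Let $M$ be forward complete. If \eqref{A} fails, Lemma \ref{liouville} gives a non-constant subsolution $u$ with $0<\sup u<\infty$. Choose $o$ and $c$ with $\max\{u(o),0\}<c<\sup u$. Since $R=\infty$, Proposition \ref{project} produces a bounded, non-constant profile solving \eqref{EK} on $\R$. This contradicts (I).

Let $M$ be forward incomplete, so that $R<\infty$, and let $\eta$ be as in (II). Choose $s_1<s_2<s_3$ in its domain with $s_3-s_1<R$ and $\eta(s_1)<\eta(s_2)$. With $\rho$ as in Lemma \ref{busemann}, put
\[
v=\rho+s_3-R,\qquad\Omega=\{v>s_1\},\qquad u=\eta\circ v\quad\text{on }\overline\Omega.
\]
We have $v<s_3$ and $v(o)<s_1$, and $v$ takes the value $s_2$. Hence $\partial\Omega\ne\emptyset$ and
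\[
\sup_{\partial\Omega}u=\eta(s_1)<\eta(s_2)\le\sup_\Omega u\le\eta(s_3).
\]
By Proposition \ref{lift}, $u$ is a subsolution on $\Omega$. So \eqref{A} fails.

\medskip
\noindent$\mathbf{2)\Rightarrow3)}$.\\
Suppose that (I) fails for $\eta$ and $K$. After a translation to the right, $\eta(1)<\sup\eta$. Take a complete model with $\psi'/\psi\ge K$ on $[1,\infty)$. By Proposition \ref{lift}, $\eta(\varrho^+)$ is a subsolution on $\{\varrho^+>1\}$. It violates \eqref{A}, which contradicts 2). Hence (I) holds.

Now suppose that (II) fails. We contradict 2) by constructing a model of radius $1$ that satisfies \eqref{A}. The idea is that (I) bounds the increments of a profile from below, while the failure of (II) makes them arbitrarily small once $K$ is sufficiently negative.

\smallskip
\noindent\emph{Step 1: if a profile solves \eqref{EK} on $(a,b)$, with $K$ continuous, and is constant on a subinterval $(s,s')$, then it is constant on $(a,s')$.}

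Take $s_2\in(s,s')$ and $s_1\in(a,s_2)$, and let $\chi(t)=\min\{\max\{t,s_1\},s_2\}$. The bounded profile $\eta\circ\chi$ is constant near $[s_2,\infty)$. By Lemma \ref{profiles} i), it solves $(E_{K\circ\chi})$ on $\R$. So $\eta(s_1)=\eta(s_2)$ by (I).

\smallskip
\noindent\emph{Step 2: on any $M$, a non-constant subsolution $u$ with $0<\sup u<\infty$ does not attain its supremum.}

Otherwise, let $z$ be a boundary point of the closed set $\{u=\sup u\}$. By (D), there are $\eps>0$ and an origin $o$ such that $u(o)<\sup u$, $\di(o,z)<\eps$ and $B_o(2\eps)$ is compact. The profile of Proposition \ref{project}, with $c<\sup u$, equals $c$ at $0$ and $\sup u$ on $(\eps,2\eps)$. This contradicts Step 1.

\smallskip
\noindent\emph{Step 3: lower bounds for increments.}

Let $t_j=1-2^{-j}$. For $j\ge4$, let $\mathscr C_j$ be the set of profiles on $(t_1,1)$ that solve $(E_0)$ and satisfy
\[
1/j\le\eta\le j,\qquad\eta(t_{j-1})-\eta(t_2)\ge1/j.
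\]
We claim that there is $\eps_j>0$ such that
\begin{equation}\label{lower}
\eta(t_{j+1})-\eta(t_j)\ge\eps_j\qquad\forall\,\eta\in\mathscr C_j.
\end{equation}
If not, Lemma \ref{profiles} iii) gives a limit profile solving $(E_0)$ that is constant on $(t_j,t_{j+1})$ but not on $(t_1,t_j)$. This contradicts Step 1.

\smallskip
\noindent\emph{Step 4: upper bounds for increments.}

We claim that there is $\kappa_j\le0$ such that every profile on $(t_{j-1},t_{j+2})$ that solves $(E_{\kappa_j})$ and takes values in $[1/j,j]$ satisfies
\begin{equation}\label{upper}
\eta(t_{j+1})-\eta(t_j)<\eps_j.
\end{equation}
If not, for each $n$ there is a profile $\eta_n$ with values in $[1/j,j]$ that solves $(E_{-n})$ and violates \eqref{upper}. By Lemma \ref{profiles} iii), a subsequence converges to a non-constant profile that solves $(E_\kappa)$ for every $\kappa\in\R$. It therefore solves $(E_{-\infty})$, which is impossible since (II) fails.

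\smallskip
\noindent\emph{Step 5: the model.}

The intervals $(t_{j-1},t_{j+2})$, $j\ge4$, form a locally finite family in $(0,1)$. So there is a model of radius $1$ with
\[
\psi'/\psi\le0\quad\text{on }(t_1,1),\qquad\psi'/\psi\le\kappa_j\quad\text{on }(t_{j-1},t_{j+2}).
\]
Suppose that it carries a non-constant subsolution $u$ with $0<\sup u<\infty$. By Step 2, the supremum is not attained. We can thus apply Proposition \ref{project} at the pole with $c<\sup u$, and the resulting profile satisfies
\[
c\le\eta\le\sup u,\qquad\eta(t_2)<\sup u=\lim_{t\to1}\eta(t).
\]
It solves $(E_0)$ on $(t_1,1)$, so it belongs to $\mathscr C_j$ for large $j$. It also solves $(E_{\kappa_j})$ on $(t_{j-1},t_{j+2})$. Then \eqref{lower} and \eqref{upper} both hold, which is absurd. By Lemma \ref{liouville}, this incomplete model satisfies \eqref{A}. \qed

\begin{remark}\label{remreg}
A condition on test functions with zero differential can only reduce the class of subsolutions. It therefore preserves \eqref{A}, and only the counterexamples need to be checked. For proper $\EE$, Propositions \ref{propI} and \ref{propII} allow us to build them from regular profiles. By Proposition \ref{lift}, they then admit no such test function on $\Omega$. The same applies to the profiles in Remark \ref{remknown}, and to those used below when $f=g\ell$. This justifies Remark \ref{remcrit}.
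\end{remark}

\begin{proof}[Proof of Corollary \ref{rigid}]
Given $A\in\mathrm{Sym}_m$ and $p,\eps>0$, for large $\kappa$ we have
\[
\diag(A_{11}-\eps,-\kappa p,\dots,-\kappa p)\le A\le\diag(A_{11}+\eps,\kappa p,\dots,\kappa p).
\]
By \eqref{char} and closedness, it follows that
\[
A_{11}\ge f_{-\infty}(r,p)\quad\Longrightarrow\quad(r,pe_1,A)\in\EE\quad\Longrightarrow\quad A_{11}\ge\inf_\kappa f_\kappa(r,p).
\]
Homogeneity gives $f_\kappa=c_\kappa p$ with $c_\kappa\in[-\infty,\infty]$. Condition (I$'$) means that $c_\kappa\ge0$ for all $\kappa$, and (II$'$) means that $\sup_\kappa c_\kappa<\infty$. By the implications above and the definition of $f_\kappa$, the bounds $0\le c_\kappa\le C$ are equivalent to the two inclusions. If $\EE$ is also dilation invariant, $C$ can be replaced by $\lambda C$ for every $\lambda>0$, hence by $0$ since $\EE$ is closed.
\end{proof}

\section{Proof of Theorems \ref{growth} and \ref{solutions}}\label{secother}

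\begin{proof}[Proof of Theorem \ref{growth}]
Here $f_\kappa=f$ for every $\kappa$.

\smallskip
\noindent$\mathbf{1)\Rightarrow2)}$.\\
A local solution of $\eta''=f(\eta,\eta')$ with $\eta(0)=\eta'(0)=1$ is a regular profile, so (II) holds. As shown in Section \ref{secmain}, \eqref{A} then fails on every forward incomplete manifold. Since $(\mathscr A_h)$ implies \eqref{A}, $M$ is forward complete.

Suppose that a non-constant profile solves the inequality on $\R$ and satisfies $\eta\le h$ near $+\infty$. Translation to the right preserves this bound, so we may assume that $\eta(s)<\sup\eta$ for some $s\ge0$. By Lemma \ref{busemann} and Proposition \ref{lift}, $\eta\circ\rho$ violates $(\mathscr A_h)$ on $\{\rho>s\}$.

\smallskip
\noindent$\mathbf{2)\Rightarrow1)}$.\\
Let $u$ be a subsolution on $M$ with $\sup u>0$ that satisfies \eqref{hgrowth}. The profile of Proposition \ref{project} lies below $h$ near $+\infty$, so it is constant, and $u$ is bounded from above. Since 2) implies (I), $u$ is constant by the first part of the proof of $3)\Rightarrow1)$ in Section \ref{secmain}. We conclude by Lemma \ref{liouville}.

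\smallskip
\noindent$\mathbf{3)\Rightarrow2)}$.\\
Let $\eta$ be a non-constant profile solving $\eta''\ge g(\eta)\ell(\eta')$ on $\R$. It is convex by Lemma \ref{profiles} ii), and we write $\eta'$ for its right derivative. For large $k$, there is $s$ with $\eta(s)=k$ and $\eta'(s)\ge1/k$. Put $L(P)=\int_{1/k}^Pp\,\di p/\ell(p)$. On $[s,\infty)$, the function $L(\eta')$ is non-negative and non-decreasing, and its derivative is at least $g(\eta)\eta'$ a.e. Hence $L(\eta'(t))\ge\int_k^{\eta(t)}g$, that is, $\eta'\ge P_k(\eta)$. Integrating, we get $\Phi_k(\eta(t))\ge t-s$. So $\eta\le h$ near $+\infty$ would contradict \eqref{sharp}.

\smallskip
\noindent$\mathbf{2)\Rightarrow3)}$.\\
Suppose that, for some $k$ and $C\ge0$, we have $t-\Phi_k(h(t))\le C$ for large $t$. Then $\Phi_k$ is unbounded, so the non-decreasing function $P_k$ is finite everywhere. Thus $P_k(s)=L^{-1}(\int_k^sg)$ is of class $C^1$, and $P_kP_k'=g\,\ell(P_k)$. The profile
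\[
\eta(t)=\Phi_k^{-1}\big((t-C)_+\big)
\]
is regular on $(C,\infty)$, where it satisfies $\eta'=P_k(\eta)$ and $\eta''=g(\eta)\ell(\eta')$. The points $t\le C$ are minimum points, so $\eta$ solves the inequality on $\R$. Since $\eta\le h$ near $+\infty$, this contradicts 2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{solutions}]
A bounded, non-negative solution is a subsolution of $\Delta_\infty^Nu\ge0$. If $M$ is forward complete, it is constant by Theorem \ref{main} and Lemma \ref{liouville}.

Suppose that $R<\infty$, and that $g(a)>0$ for some $a>0$. Let $\eta:[t_0,R]\to[0,a]$ be the inverse of
\[
s\longmapsto R-\int_s^a\Big(1+2\int_0^rg\Big)^{-1/2}\di r.
\]
Then $\eta'\ge1$ and $\eta''=g(\eta)$. We claim that $\underline u=\eta(\max\{\rho,t_0\})$ is an ordinary subsolution. Where $\underline u>0$, this follows from Proposition \ref{lift}. Where $\underline u=0$, a test function $\phi$ has a local minimum, so $\Delta_\infty^{N,+}\phi\ge0=g(0)$.

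The constant $a$ is an ordinary supersolution. Lemma \ref{perron} therefore gives a solution $u$ with $\underline u\le u\le a$. Since $\sup\rho=R$, we have $\sup u=a$. The constant $a$ is not a solution, because $g(a)>0$. Hence $u$ is not constant.

The last assertion follows from the Harnack inequality of \cite{LM} (see also \cite{SWY}), and we include the short argument. Let $v$ be a bounded $\infty$-harmonic function on $\R^m\setminus\{0\}$ with $\inf v=0$, and let $N>\sup v$. Apply Proposition \ref{project} to $N-v$ with origin $x$, so that $R=|x|$, and let $c\downarrow N-v(x)$. The convexity of the profile gives
\[
v(y)\ge v(x)\big(1-|y-x|/|x|\big)\qquad\text{for }|y-x|<|x|.
\]
Any two points of the sphere $\{|x|=t\}$ are joined by a chain of seven steps on it, each of length at most $t/2$. Using \eqref{A} on $\R^m$ for $N\pm v$, we obtain
\[
\sup_{|x|\ge t}v=\max_{|x|=t}v\le2^7\min_{|x|=t}v=2^7\inf_{|x|\ge t}v.
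\]
Letting $t\to0$ gives $v\equiv0$.
\end{proof}

\begin{remark}[\textbf{Solutions of critical growth}]\label{remsol}
Let $M$ be noncompact and forward complete, and let $g(u)=\lambda u^\theta$ with $0<\theta<1$. For $C>0$, put $\eta(t)=\tau(t-C)_+^\beta$. As in the last proof, $\eta(\rho)$ is an ordinary subsolution. The larger function $\eta(\varrho^+)$ is an ordinary supersolution. This follows from \eqref{barrier} where it is positive, and from $\beta>2$ where it vanishes. Lemma \ref{perron} gives an entire solution with
\[
\max_{B_o(t)}u=\tau(t-C)_+^\beta\qquad\forall\,t\ge0.
\]
So, for these nonlinearities, \eqref{sharp} cannot be relaxed on any such manifold, even for solutions.
\end{remark}

\section{Appendix: Perron's method}

\begin{lemma}\label{perron}
Let $g\in C([0,\infty))$ be non-negative. Let $0\le\underline u\le\overline u$ be an ordinary subsolution and an ordinary supersolution of $\Delta_\infty^Nu=g(u)$ on $M$. Then there is a solution $u$ on $M$ with $\underline u\le u\le\overline u$.
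\end{lemma}

\begin{proof}
We follow Ishii's argument \cite[Section 4]{CIL}; see also \cite[Appendix II]{AMP}. Extend $g$ continuously to $\R$. By \eqref{hess}, $\Delta_\infty^{N,+}$ and $\Delta_\infty^{N,-}$ are, respectively, upper and lower semicontinuous functions of the $2$-jet in local coordinates.

Let $\mathscr P$ be the set of ordinary subsolutions between $\underline u$ and $\overline u$. Suppose that $B_x(2\eps)$ is compact and that $\overline u\le N$ on it. Proposition \ref{project} and Lemma \ref{profiles} ii), applied with origin $x$ and $c\downarrow v(x)$, give
\[
v(y)\le v(x)+\frac N\eps\,\di(x,y)\qquad\forall\,v\in\mathscr P,\ y\in B_x(\eps).
\]
So $\mathscr P$ is locally equicontinuous, and $u=\sup\mathscr P$ is continuous. A continuous supremum of subsolutions is a subsolution \cite[Lemma 4.2]{CIL}, so $u\in\mathscr P$.

Suppose that $\phi\prec_xu$ and $\Delta_\infty^{N,-}\phi(x)>g(u(x))$. Since $\overline u$ is a supersolution, $u(x)<\overline u(x)$. After subtracting a quartic term, we may assume that the contact is strict. Choose a small neighbourhood $U$ of $x$, and then a small $\delta>0$, such that
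\[
\Delta_\infty^{N,-}\phi>g(\phi+\delta)\ \text{ and }\ \phi+\delta<\overline u\quad\text{on }U,\qquad\phi+\delta<u\quad\text{on }\partial U.
\]
Replacing $u$ by $\max\{u,\phi+\delta\}$ on $U$ gives an element of $\mathscr P$ that exceeds $u$ at $x$. This contradiction shows that $u$ is a solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT} D.J. Ara\'ujo, R. Leit\~ao and E.V. Teixeira, \emph{Infinity Laplacian equation with strong absorptions}, J. Funct. Anal. 270 (2016), 2249--2267.

\bibitem{AMMP} D.J. Ara\'ujo, M. Magliaro, L. Mari and L.F. Pessoa, \emph{On splitting complete manifolds via infinity harmonic functions}, arXiv:2310.07877.

\bibitem{AMP} D.J. Ara\'ujo, L. Mari and L.F. Pessoa, \emph{Detecting the completeness of a Finsler manifold via potential theory for its infinity Laplacian}, J. Differential Equations 281 (2021), 550--587; arXiv:2005.04440.

\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An Introduction to Riemann--Finsler Geometry}, Springer, 2000.

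\bibitem{BV} A. Biswas and H.-H. Vo, \emph{Liouville theorems for infinity Laplacian with gradient and KPP type equation}, arXiv:2003.10056.

\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem{CEG} M.G. Crandall, L.C. Evans and R.F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001), 123--139.

\bibitem{CIL} M.G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{Gr} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{HL1} F.R. Harvey and H.B. Lawson, Jr., \emph{Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds}, J. Differential Geom. 88 (2011), 395--482.

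\bibitem{HL2} F.R. Harvey and H.B. Lawson, Jr., \emph{Characterizing the strong maximum principle for constant coefficient subequations}, arXiv:1309.1738.

\bibitem{JLM} P. Juutinen, P. Lindqvist and J.J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{KHV} T.-D. Khuu, T.-H. Huynh and H.-H. Vo, \emph{Liouville-type results for infinity elliptic equations involving gradient and Hardy--H\'enon nonlinearities}, arXiv:2511.16116.

\bibitem{LM} P. Lindqvist and J.J. Manfredi, \emph{The Harnack inequality for $\infty$-harmonic functions}, Electron. J. Differential Equations 1995, No. 4.

\bibitem{MP} L. Mari and L.F. Pessoa, \emph{Duality between Ahlfors--Liouville and Khas'minskii properties for non-linear equations}, Comm. Anal. Geom. 28 (2020), 395--497; arXiv:1603.09113.

\bibitem{MP2} L. Mari and L.F. Pessoa, \emph{Maximum principles at infinity and the Ahlfors--Khas'minskii duality: an overview}, arXiv:1801.05263.

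\bibitem{MoP} A. Mohammed and C. Pocock, \emph{Harnack inequality for nonlinear equations driven by the normalized infinity-Laplacian}, arXiv:2601.00177.

\bibitem{PS} S. Pigola and A.G. Setti, \emph{Global divergence theorems in nonlinear PDEs and geometry}, Ensaios Matem\'aticos 26 (2014).

\bibitem{SWY} O. Savin, C. Wang and Y. Yu, \emph{Asymptotic behavior of infinity harmonic functions near an isolated singularity}, Int. Math. Res. Not. 2008, Art. ID rnm163.

\bibitem{Sh} Z. Shen, \emph{Lectures on Finsler Geometry}, World Scientific, 2001.

\bibitem{WX} B.Y. Wu and Y.L. Xin, \emph{Comparison theorems in Finsler geometry and their applications}, Math. Ann. 337 (2007), 177--196.

\end{thebibliography}

\end{document}
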